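\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{A short proof of sharp bounds on the number of\\ discrete chains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-chain is a sequence of $k+1$ distinct points with prescribed distances between consecutive terms. Frankl and Kupavskii found the largest number of $k$-chains among $n$ points of the plane up to a polylogarithmic factor when $k\equiv 0,2\pmod 3$. When $k\equiv1\pmod 3$, they expressed it through the maximum number of unit distances, up to a factor $n^{\varepsilon}$. We give a short proof of their theorem, in which one second-moment estimate handles all three residue classes. The proof loses only a constant factor, so both error terms disappear. The same method removes the polylogarithmic factor from their bound in dimension $3$.
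\end{abstract}

\section{Introduction}

Let $u_2(n)$ be the largest number of unit distances among $n$ points of the plane. The problem of estimating it was posed by Erd\H{o}s \cite{Er}, and for four decades the best upper bound was $u_2(n)=O(n^{4/3})$, proved by Spencer, Szemer\'edi and Trotter \cite{SST}. Preprints of 2026 show that $u_2(n)>n^{1.014}$ for infinitely many $n$ (Sawin \cite{Saw}, following OpenAI \cite{OA1}) and that $u_2(n)=O(n^{\beta})$ for some $\beta<4/3$ (OpenAI \cite{OA2}). We shall not use these results, and the order of $u_2(n)$ remains unknown.

Palsson, Senger and Sheffer \cite{PSS} extended the problem from pairs to paths. Given positive reals $\bm\delta=(\delta_1,\dots,\delta_k)$, a \emph{$k$-chain} is a tuple $(p_0,\dots,p_k)$ of distinct points with $\|p_{j-1}-p_j\|=\delta_j$ for $j=1,\dots,k$. With $\bm\delta$ fixed, let $C^d_k(n)$ be the largest number of $k$-chains in an $n$-point subset of $\R^d$. In the plane they proved
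\[
C_k^2(n)=\Omega\big(n^{\lfloor (k+1)/3\rfloor+1}\big),
\]
together with an upper bound with exponent $2k/5+O(1)$. Frankl and Kupavskii then nearly closed the gap. Below, a tilde hides a polylogarithmic factor.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thm:FK}
Let $k\ge1$. If $k\equiv0,2\pmod3$, then $C_k^2(n)=\tilde\Theta(n^{\lfloor (k+1)/3\rfloor+1})$. If $k\equiv1\pmod 3$, then for every $\varepsilon>0$,
\[
C_k^2(n)=\Omega\big(n^{(k-1)/3}u_2(n)\big)\quad\text{and}\quad C_k^2(n)=O\big(n^{(k-1)/3+\varepsilon}u_2(n)\big).
\]
\end{thm}

The proof in \cite{FK} is the only one we know of. For $k\equiv0,2\pmod 3$ it uses a dyadic decomposition and an induction in which the sizes of the two end sets vary. For $k\equiv 1\pmod 3$ it refines the point sets repeatedly, until the graphs between consecutive sets are nearly regular in both directions. It then splits into cases according to which term of the incidence bound dominates at each link of the chain. We need neither the decompositions nor this case analysis, and we obtain a stronger statement.

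\begin{thm}\label{thm:main}
For every $k\ge1$ and every fixed $\bm\delta$,
\[
C_k^2(n)=
\begin{cases}
\Theta\big(n^{\lfloor (k+1)/3\rfloor+1}\big)&\text{if } k\equiv0,2\pmod3,\\[3pt]
\Theta\big(n^{(k-1)/3}u_2(n)\big)&\text{if } k\equiv1\pmod3.
\end{cases}
\]
The constants in the upper bounds depend only on $k$.
\end{thm}

The idea is to follow the function that counts the $j$-chains ending at each point. We first set aside two kinds of chains, whose number is controlled by the number of $(k-3)$-chains. For the others, the incidence bound shows that the $\ell^2$-norm of this function is $O(u_2(n)^{1/2}n^{j/3-1/6})$ for $j\ge2$. The Cauchy--Schwarz inequality finishes the proof.

In $\R^3$, Frankl and Kupavskii \cite{FK} proved $C_k^3(n)=\tilde O(n^{k/2+1})$. A few more lines sharpen this as well. For even $k$ the result matches the lower bound $\Omega(n^{\lfloor k/2\rfloor+1})$ of \cite{PSS}.

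\begin{thm}\label{thm:3d}
For every $k\ge1$ we have $C_k^3(n)=O(n^{k/2+1})$.
\end{thm}

Several ingredients come from earlier work. Bennett, Chapman, Covert, Hart, Iosevich and Pakianathan \cite{BCCHIP} counted chains over finite fields by inserting endpoint-counting functions into a bilinear inequality. Weighted incidence bounds appear in the work of Iosevich, Konyagin, Rudnev and Ten \cite{IKRT}. From \cite{FK} we take the idea of cutting a chain at a sparse link and applying induction, and that of collecting one factor $u_2(n)^{1/2}$ from each end. The lower bounds use the constructions of \cite{PSS,FK}. Our contribution is the second-moment induction in Lemma~\ref{lem:moment}, with the choice of exceptional chains that makes it work.

\section{Preliminaries}

For finite point sets $X,Y$ and $\delta>0$, let $e_\delta(X,Y)$ be the number of pairs $(p,q)\in X\times Y$ with $\|p-q\|=\delta$. The only result we quote in proving Theorem~\ref{thm:main} is the bound of Spencer, Szemer\'edi and Trotter on incidences between points and congruent circles (\cite{SST}, see also \cite{Sze}). There is an absolute constant $c$ such that, for all finite $X,Y\subset\R^2$ and all $\delta>0$,
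\begin{equation}\label{eq:SST}
e_\delta(X,Y)\le c\big(|X|^{2/3}|Y|^{2/3}+|X|+|Y|\big).
\end{equation}

We need \eqref{eq:SST} for functions in place of sets. Let $P\subset \R^2$ have $n$ points. For $f\colon P\to[0,\infty)$, let $f^*(1)\ge\dots\ge f^*(n)$ be the values of $f$ in decreasing order, and put
\[
N(f)=\sum_{m=1}^n m^{-1/3}f^*(m).
\]
This is the Lorentz norm $\ell^{3/2,1}$, although we use only its definition. The norms $\|f\|_1$, $\|f\|_2$, $\|f\|_\infty$ refer to counting measure. We have
\begin{equation}\label{eq:norms}
\|f\|_1\le n^{1/3}N(f)\qquad\text{and}\qquad N(f)\le\sqrt3\,n^{1/6}\|f\|_2,
\end{equation}
the second by Cauchy--Schwarz and $\sum_{m\le n}m^{-2/3}\le3n^{1/3}$. The next lemma is the usual integration over level sets.

\begin{lem}\label{lem:weighted}
For all $f,g\colon P\to[0,\infty)$ and $\delta>0$,
\[
\sum_{\|p-q\|=\delta}f(p)g(q)\le c\big(N(f)N(g)+\|f\|_1\|g\|_\infty+\|f\|_\infty\|g\|_1\big).
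\]
\end{lem}

\begin{proof}
Let $X_s=\{p:f(p)>s\}$ and $Y_t=\{q:g(q)>t\}$. The left side is the integral of $e_\delta(X_s,Y_t)$ over $0\le s\le\|f\|_\infty$ and $0\le t\le\|g\|_\infty$. Apply \eqref{eq:SST} to the integrand, and use
\[
\int_0^\infty|X_s|\,ds=\|f\|_1,\qquad
\int_0^\infty|X_s|^{2/3}\,ds\le\int_0^\infty\sum_{m=1}^{|X_s|}m^{-1/3}\,ds=N(f),
\]
and the same relations for $g$. The last equality holds because $m\le|X_s|$ exactly when $s<f^*(m)$.
\end{proof}

\section{Bounds in $\R^2$}

In this section we write $C_{\bm\delta}(n)$ for $C_k^2(n)$, and $M_k(n)$ for its maximum over all $\bm\delta$ of length $k$. A $0$-chain is a single point. Define
\[
T_0(n)=n,\quad T_1(n)=u_2(n),\quad T_2(n)=n^2,\quad T_k(n)=nT_{k-3}(n)\ \text{ for } k\ge3.
\]
Theorem~\ref{thm:main} says that $C_{\bm\delta}(n)=\Omega(T_k(n))$ and $M_k(n)=O(T_k(n))$. Both hold for $k\le2$. Indeed, $C_{\bm\delta}(n)$ equals $n$ for $k=0$ and $2u_2(n)$ for $k=1$. For $k=2$, one point together with $\lfloor (n-1)/2\rfloor$ points on each of the circles of radii $\delta_1,\delta_2$ around it gives $\Omega(n^2)$ chains. Also $M_2(n)\le 2n^2$, because circles with distinct centres meet at most twice, so that
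\begin{equation}\label{eq:two}
\text{in any chain, $p_{j-2}$ and $p_j$ leave at most two choices for $p_{j-1}$.}
\end{equation}

From now on $k\ge3$, and we argue by induction from $k-3$ to $k$. Section~\ref{sec:lower} gives the lower bounds. Section~\ref{sec:good} contains the main estimate, and the upper bounds are read off from it in Sections~\ref{sec:02} and~\ref{sec:1}.

\subsection{Lower bounds}\label{sec:lower}

We append three points to every chain, as in \cite{PSS,FK}. To make this possible we first translate pieces of the configuration into a bounded region. This is a variant of a step in \cite[Section 3.1]{FK}, which is credited there to P\'alv\"olgyi. In this subsection constants may depend on $\bm\delta$.

\begin{prop}\label{prop:lower}
Let $\bm\delta'=(\delta_1,\dots,\delta_{k-3})$. There is an integer $K=K(\bm\delta)$ such that $C_{\bm\delta}(Kn)\ge nC_{\bm\delta'}(n)$ for all $n$.
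\end{prop}

\begin{proof}
Let $\Gamma$ be the circle of radius $\delta_{k-1}$ around the origin $o$. Every point of the open annulus
\[
U=\big\{x:|\delta_{k-2}-\delta_{k-1}|<\|x\|<\delta_{k-2}+\delta_{k-1}\big\}
\]
is at distance $\delta_{k-2}$ from some point of $\Gamma$. Partition the plane into a grid of half-open squares, so small that the closure of a square can be translated into $U$.

Take $n$ points spanning $C_{\bm\delta'}(n)$ chains with distances $\bm\delta'$. For a square $S$, let $P_S$ consist of all points of those chains that end in $S$. The points of $P_S$ lie within distance $\delta_1+\dots+\delta_{k-3}$ of $S$. Hence each point belongs to $O(1)$ of these sets, and $\sum_S|P_S|=O(n)$.

Translate the non-empty sets $P_S$ one at a time, each by a vector that takes $S$ into $U$. We can keep each translate disjoint from $\Gamma\cup\{o\}$ and from the earlier translates: the available vectors contain a disc, and only finitely many points and circles are forbidden. The union $Q$ of the translates has $O(n)$ points and spans at least $C_{\bm\delta'}(n)$ chains ending in $U$.

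For each $q\in Q\cap U$ add a point $q'\in\Gamma$ with $\|q-q'\|=\delta_{k-2}$. Then add $o$, and a set $R$ of $n$ new points at distance $\delta_k$ from $o$. There are still $O(n)$ points, and every chain in $Q$ ending at $q\in U$ extends to $n$ different $k$-chains by appending $q',o,r$ with $r\in R$.
\end{proof}

Put $m=\lfloor n/K\rfloor$. Passing to a random $m$-point subset shows that $u_2(m)\ge u_2(n)\binom m2/\binom n2$, so $T_k(m)=\Omega(T_k(n))$. Proposition~\ref{prop:lower} and induction now give
\[
C_{\bm\delta}(n)\ge mC_{\bm\delta'}(m)=\Omega\big(mT_{k-3}(m)\big)=\Omega\big(T_k(n)\big).
\]

\subsection{Counting good chains}\label{sec:good}

For the rest of the section, implied constants depend only on $k$. Fix $\bm\delta$ and a set $P\subset\R^2$ of $n\ge2$ points. By a $j$-chain we now mean a chain in $P$ with distances $\delta_1,\dots,\delta_j$. Put $u=2u_2(n)$. Equally spaced points on a line and \eqref{eq:SST} show that
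\[
n\le u=O(n^{4/3}).
\]

Let $d(q)$ be the number of points of $P$ at distance $\delta_1$ from $q\in P$. Let $H$ consist of the $h=\lfloor\sqrt n\rfloor$ points of $P$ with the largest values of $d$, with ties broken arbitrarily. Let $L$ consist of the points $q\in P$ for which there are at most $4cn$ three-edge chains $(p_0,p_1,p_2,q)$ with $p_1\notin H$.

\begin{defi}
A $j$-chain $(p_0,\dots,p_j)$ is \emph{good} if $p_1\notin H$ (when $j\ge1$) and $p_3\notin L$ (when $j\ge3$). For $0\le j\le k$ and $q\in P$, let $f_j(q)$ be the number of good $j$-chains ending at $q$.
\end{defi}

\begin{lem}\label{lem:bad}
At most $10cnM_{k-3}(n)$ of the $k$-chains are not good.
\end{lem}

\begin{proof}
There are at most $M_{k-3}(n)$ choices for $(p_3,\dots,p_k)$; fix one. If $p_1\in H$, then \eqref{eq:SST} leaves at most $e_{\delta_1}(P,H)\le3cn$ choices for $(p_0,p_1)$, and then \eqref{eq:two} leaves at most two for $p_2$. If $p_1\notin H$ and $p_3\in L$, there are at most $4cn$ choices for $(p_0,p_1,p_2)$, by the definition of $L$.
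\end{proof}

The next lemma is where the factor $u^{1/2}$ arises.

\begin{lem}\label{lem:first}
We have $\|f_1\|_1\le u$, $\|f_1\|_\infty=O(n^{1/2})$ and $N(f_1)=O(u^{1/2}n^{1/3})$.
\end{lem}

\begin{proof}
The first bound holds by the definition of $u$, and it implies $f_1^*(m)\le u/m$.

For $\sqrt n\le m\le n$, apply \eqref{eq:SST} to $P$ and the $m$ points with the largest values of $d$. This gives $md^*(m)\le3cn^{2/3}m^{2/3}$. As $f_1$ is obtained from $d$ by replacing its $h$ largest values with zero, for all $1\le m\le n$ we get
\[
f_1^*(m)\le3cn^{2/3}(m+h)^{-1/3}.
\]
Taking $m=1$ proves the second bound. For the third, split the sum at $t=u^{3/2}/n\ge1$:
\[
N(f_1)\le3cn^{2/3}\sum_{m\le t}m^{-2/3}+u\sum_{m>t}m^{-4/3}
=O\big(n^{2/3}t^{1/3}+ut^{-1/3}\big)=O\big(u^{1/2}n^{1/3}\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:moment}
For $2\le j\le k$ we have $\|f_j\|_2=O\big(u^{1/2}n^{j/3-1/6}\big)$.
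\end{lem}

\begin{proof}
We use induction on $j$. Write $x=\|f_j\|_2$ and $B=u^{1/2}n^{j/3-1/6}$. By \eqref{eq:norms}, together with Lemma~\ref{lem:first} for $i=1$ and the induction hypothesis for $i\ge2$,
\begin{equation}\label{eq:hyp}
N(f_i)=O\big(u^{1/2}n^{i/3}\big)\quad\text{and}\quad\|f_i\|_1=O\big(u^{1/2}n^{(i+1)/3}\big)\qquad(1\le i<j).
\end{equation}
Also $\|f_0\|_1=n$. Initial segments of good chains are good, so \eqref{eq:two} gives
\begin{equation}\label{eq:sup}
\|f_i\|_\infty\le2\|f_{i-2}\|_1\qquad(2\le i\le k).
\end{equation}
For the same reason, $f_j(q)$ is at most the sum of $f_{j-1}(p)$ over all $p\in P$ at distance $\delta_j$ from $q$. Multiply this inequality by $f_j(q)$, sum over $q$ and apply Lemma~\ref{lem:weighted}:
\begin{equation}\label{eq:key}
x^2\le cN(f_{j-1})N(f_j)+c\|f_{j-1}\|_1\|f_j\|_\infty+c\|f_{j-1}\|_\infty\|f_j\|_1 .
\end{equation}

\medskip\noindent\textbf{First term.} By \eqref{eq:hyp} and \eqref{eq:norms}, it is $O(u^{1/2}n^{(j-1)/3}\cdot n^{1/6}x)=O(Bx)$.

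\medskip\noindent\textbf{Second term.} By \eqref{eq:sup}, it is at most $2c\|f_{j-1}\|_1\|f_{j-2}\|_1$. For $j\ge3$ this is $O(un^{(2j-1)/3})=O(B^2)$ by \eqref{eq:hyp}. For $j=2$ it is at most $2cun=2cB^2$.

\medskip\noindent\textbf{Third term.} Note that $\|f_j\|_1\le n^{1/2}x$. For $j\ge4$, \eqref{eq:sup} and \eqref{eq:hyp} bound the term by
\[
2c\|f_{j-3}\|_1\cdot n^{1/2}x=O\big(u^{1/2}n^{(j-2)/3+1/2}x\big)=O(Bx).
\]
For $j=2$ it is $O(nx)$ by Lemma~\ref{lem:first}, and $n\le(un)^{1/2}=B$. For $j=3$ we use the definition of $L$: every non-zero value of $f_3$ exceeds $4cn$. Since $\|f_2\|_\infty\le2n$ by \eqref{eq:sup}, the term is at most $2cn\|f_3\|_1\le x^2/2$.

\medskip
Thus \eqref{eq:key} always gives $x^2\le x^2/2+O(Bx+B^2)$, and so $x=O(B)$.
\end{proof}

\subsection{Upper bound for $k\equiv0,2\pmod 3$}\label{sec:02}

By Lemma~\ref{lem:bad} and induction on $k$, only $O(nT_{k-3}(n))=O(T_k(n))$ of the $k$-chains are not good. By Lemma~\ref{lem:moment} and $u=O(n^{4/3})$, the number of good ones is
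\[
\|f_k\|_1\le n^{1/2}\|f_k\|_2=O\big(u^{1/2}n^{(k+1)/3}\big)=O\big(n^{k/3+1}\big).
\]
For $k\equiv0,2\pmod3$ we have $n^{k/3+1}\le T_k(n)$. Hence $M_k(n)=O(T_k(n))$.

\subsection{Upper bound for $k\equiv1\pmod 3$}\label{sec:1}

Here $k\ge4$. Apply Section~\ref{sec:good} also to $P$ and the reversed sequence $(\delta_k,\dots,\delta_1)$, with its own sets $H$ and $L$, and call the resulting functions $g_j$. By Lemma~\ref{lem:bad} and induction on $k$, all but $O(T_k(n))$ of the $k$-chains are good in both directions. Such a chain is determined by the pieces $(p_0,p_1,p_2)$ and $(p_k,\dots,p_2)$, which are counted by $f_2(p_2)$ and $g_{k-2}(p_2)$. By Cauchy--Schwarz and Lemma~\ref{lem:moment}, the number of these chains is at most
\[
\sum_{q\in P}f_2(q)g_{k-2}(q)\le\|f_2\|_2\|g_{k-2}\|_2
=O\big(u^{1/2}n^{1/2}\cdot u^{1/2}n^{(k-2)/3-1/6}\big)=O\big(un^{(k-1)/3}\big).
\]
This is $O(T_k(n))$, and Theorem~\ref{thm:main} is proved.\qed

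\section{Bounds in $\R^3$}

Zahl \cite{Za} proved that $a$ points and $b$ spheres in $\R^3$, no three of which share a circle, have $O((ab)^{3/4}+a+b)$ incidences; see also \cite{KMSS}. A circle lies on at most two spheres of a given radius, so \eqref{eq:SST} holds in $\R^3$ with $3/4$ in place of $2/3$ and another absolute constant.

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $P\subset\R^3$ have $n$ points. The proof of Lemma~\ref{lem:weighted} applies with $N(f)$ replaced by $\sum_m m^{-1/4}f^*(m)$, which is at most $\sqrt2\,n^{1/4}\|f\|_2$. Since also $\|f\|_1\le n^{1/2}\|f\|_2$ and $\|f\|_\infty\le\|f\|_2$, all $f,g\colon P\to[0,\infty)$ satisfy
\[
\sum_{\|p-q\|=\delta}f(p)g(q)=O\big(n^{1/2}\|f\|_2\|g\|_2\big).
\]
Now let $f_j(q)$ count all $j$-chains in $P$ ending at $q$. As in \eqref{eq:key}, we get $\|f_j\|_2^2=O(n^{1/2}\|f_{j-1}\|_2\|f_j\|_2)$, so $\|f_j\|_2=O(n^{1/2}\|f_{j-1}\|_2)$. As $\|f_0\|_2=n^{1/2}$, the number of $k$-chains is $\|f_k\|_1\le n^{1/2}\|f_k\|_2=O(n^{k/2+1})$.
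\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} can be restated as $C^2_{k+3}(n)=\Theta(nC^2_k(n))$ for all $k\ge0$. In particular, for each $k\equiv1\pmod3$, finding the order of magnitude of $C_k^2(n)$ is exactly equivalent to finding that of $u_2(n)$.

Frankl and Kupavskii \cite[Section 5]{FK} also ask for the largest number of copies of a fixed tree with prescribed edge lengths. At a branch vertex, three or more counting functions are multiplied together, so one would want sharp estimates for moments higher than the second. We do not address these questions here.

\end{document}
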